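\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\field}{\Bbbk}
\newcommand{\End}{\mathsf{End}}
\newcommand{\id}{\mathit{id}}
\newcommand{\se}{\searrow}
\newcommand{\sw}{\swarrow}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfu}{\mathbf{u}}

\begin{document}

\title[The finite basis problem for dendriform algebras]
{The finite basis problem for dendriform and Rota--Baxter algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Specht's finite basis problem has a negative answer for dendriform
algebras and for Rota--Baxter algebras, over every field. There is a dendriform
algebra of dimension $9$ whose identities have no finite basis, and there is a
Rota--Baxter algebra of dimension $20$, of any given weight, with the same property.
Both classes contain a continuum of varieties. The same construction shows that the
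Nagata--Higman theorem fails for dendriform algebras. We also obtain negative answers
for commutative quadri-algebras and for commutative algebras with two commuting
Baxter operators.
\end{abstract}
\maketitle

\section*{Introduction}

A variety of algebras has the \emph{Specht property} if each of its subvarieties can
be defined by finitely many identities. Kemer proved that associative algebras have
this property in characteristic zero~\cite{K}, and his theorem remains true in the
presence of a grading by a finite group~\cite{AK}. The property also holds, in
characteristic zero, for Zinbiel algebras~\cite{NU} and for Novikov
algebras~\cite{DIU}. These describe the operations $x\int y$ and $xy'$ on a
commutative algebra. When the algebra is not commutative, integration produces two
operations
\[x\prec y=x\,{\textstyle\int}y \text{ \ and \ } x\succ y=({\textstyle\int}x)\,y\,,\]
which make it a dendriform algebra. Associative algebras and Zinbiel algebras are
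both subvarieties of the variety of dendriform algebras. Does the Specht property
extend to the whole variety?

We prove that it does not, and that a finite basis may fail to exist even for the
identities of a single finite-dimensional algebra. The same holds for associative
algebras with a Baxter operator. We refer to~\cite{D} for a recent survey of the
finite basis problem; to our knowledge, these two cases had not been decided.

In Section~\ref{S:dendri} we construct a family of dendriform algebras. One of them
is nil of bounded index but not nilpotent.

In Section~\ref{S:triples} we study identities of linear families of operators, and
we give a criterion for transferring them to a variety of algebras.

In Section~\ref{S:specht} we combine the two to solve the finite basis problem for
dendriform algebras. Rota--Baxter algebras are treated in Section~\ref{S:baxter}.

In Section~\ref{S:comm} we turn to commutative products, for which the Specht
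property survives one splitting but not two. We end with a question.

Throughout, $\field$ is an arbitrary field and algebras are not assumed to have a
unit. A \emph{polynomial} is a linear combination of formal expressions built from
variables by means of the operations under consideration. It \emph{holds} in an
algebra if all its values there are zero.

\section{A family of dendriform algebras}\label{S:dendri}

\subsection{Dendriform algebras}
Consider a vector space $D$ with two bilinear operations $\prec$ and $\succ$, and
write $x\star y:=x\prec y+x\succ y$. Following Loday~\cite{L}, one says that $D$ is a
\emph{dendriform algebra} if
\begin{align}
(x\prec y)\prec z &= x\prec (y\star z)\,, \notag\\
(x\succ y)\prec z &= x\succ (y\prec z)\,, \label{E:dendri}\\
(x\star y)\succ z &= x\succ (y\succ z)\,. \notag
\end{align}
The product $\star$ is then associative. Associative algebras correspond to the case
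$x\succ y=0$, and Zinbiel algebras to the case $x\succ y=y\prec x$.

\subsection{Squares. Definition}\label{S:square}
A \emph{square} consists of four vector spaces $A$, $W$, $L$, $R$ and four bilinear
maps
\[A\times W\to L,\qquad W\times A\to R,\qquad L\times A\to W,\qquad A\times R\to W,\]
all denoted by a dot, such that
\begin{equation}\label{E:square}
(x\cdot w)\cdot y=x\cdot(w\cdot y)\quad\text{for } x,y\in A,\ w\in W\,.
\end{equation}
Given a square, let $M:=W\oplus L\oplus R$ and $D:=A\oplus M$. For $x\in A$,
$w\in W$, $l\in L$ and $r\in R$, set
\begin{equation}\label{E:table}
\begin{aligned}
x\prec w&=x\cdot w\,, &\qquad l\succ x&=l\cdot x\,, &\qquad l\prec x&=-\,l\cdot x\,,\\
w\succ x&=w\cdot x\,, & x\succ r&=x\cdot r\,, & x\prec r&=-\,x\cdot r\,.
\end{aligned}
\end{equation}
All other products between the four summands are declared to be zero. In particular,
$M$ is an ideal, and both operations vanish on $A\times A$ and on $M\times M$.

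\subsection{Proposition}\label{P:square}
{\em The space $D$ is a dendriform algebra, and it satisfies $x\star y\star z=0$.}

\begin{proof}
The only $\star$-products between summands that may be nonzero are
$x\star w=x\cdot w\in L$ and $w\star x=w\cdot x\in R$. Since $L\oplus R$ is annihilated
by $\star$ on both sides, all $\star$-products of three elements vanish.

Both sides of each axiom~\eqref{E:dendri} vanish if the three arguments are in $A$,
or if at least two of them are in $M$. Let then $x,y\in A$ and $m\in M$. We
distinguish three cases, according to the position of $m$.

For the arguments $(m,x,y)$, the right-hand sides are zero. So are the left-hand
sides: $m\prec x$ and $m\succ x$ lie in $W\oplus R$ and $(W\oplus R)\prec A=0$, while
$m\star x\in R$ and $R\succ A=0$.

For the arguments $(x,y,m)$, the left-hand sides are zero. So are the right-hand
sides: $y\star m\in L$ and $A\prec L=0$, while $y\prec m$ and $y\succ m$ lie in
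$W\oplus L$ and $A\succ(W\oplus L)=0$.

Consider finally the arguments $(x,m,y)$. If $m\in L$, the left-hand sides are zero,
and the right-hand sides vanish because $m\star y=0$ and $A\succ W=0$. If $m\in R$,
the right-hand sides are zero, and the left-hand sides vanish because $W\prec A=0$
and $x\star m=0$. If $m\in W$, the three axioms read
\[-(x\cdot m)\cdot y=-x\cdot(m\cdot y),\qquad 0=0,\qquad
(x\cdot m)\cdot y=x\cdot(m\cdot y)\,,\]
and these hold by~\eqref{E:square}.
\end{proof}

\subsection{Example. A nil algebra which is not nilpotent}\label{Ex:nil}
Take $A=L=R=\field^2$ and let $W$ be the line spanned by a vector $w$. The formulas
\[x\cdot w=x,\qquad w\cdot y=y,\qquad l\cdot y=\det(l,y)\,w,\qquad
x\cdot r=\det(x,r)\,w\]
define a square, and hence a dendriform algebra $D$ of dimension $7$. If $a,b$ is the
standard basis of $A$, then $(a\prec w)\succ b=w$. Therefore $D$ is not nilpotent.

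On the other hand, \emph{every product of four copies of an element of $D$ is zero},
for any bracketing and any choice of operations. Indeed, write the element as $x+m$
with $x\in A$ and $m\in M$. Such a product is a sum of terms
$\theta_3\theta_2\theta_1(m)$, where each $\theta_i$ is one of the four
multiplications by $x$. These send $L\oplus R$ to $W$, and a composite of two of them
sends $w$ to a multiple of $\det(x,x)\,w=0$. So each term vanishes.

Thus the Nagata--Higman theorem fails for dendriform algebras, even in finite
dimension. It holds for Zinbiel algebras, by a result of Dzhumadil'daev and
Tulenbaev~\cite{DT}.

\section{Linear families of operators}\label{S:triples}

\subsection{Triples and their identities}
A \emph{triple} $\bft=(A,\alpha,\rho)$ consists of a vector space $A$, a nonzero
linear form $\alpha$ on $A$, and a linear map $\rho:A\to\End(W)$, where $W$ is a
nonzero vector space. A \emph{weak polynomial} is a polynomial $g$ in noncommuting
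variables $X_1,\ldots,X_k$ with coefficients in $\field[\xi_1,\ldots,\xi_k]$. It may
have a constant term, and its \emph{degree} is its total degree in the $X_i$. We say
that $g$ \emph{holds} in $\bft$ if
\[g\bigl(\alpha(x_1),\ldots,\alpha(x_k);\rho(x_1),\ldots,\rho(x_k)\bigr)=0
\quad\text{for all }x_1,\ldots,x_k\in A\,.\]
We are interested in the weak polynomials
\begin{equation}\label{E:hn}
h_n:=[X_{n+4},X_{n+3}]\,X_{n+2}\cdots X_3\,[X_2,X_1]\,,\qquad n\geq 0\,,
\end{equation}
in which $n$ factors separate the two commutators.

Let $\bfu$ be the triple in which $A$ is the space of upper triangular $2\times2$
matrices, $\rho$ is its action on $W=\field^2$, and $\alpha$ is the upper right entry.
Commutators of such matrices are strictly upper triangular, so all the $h_n$ hold in
$\bfu$.

Spaces of operators are the classical source of nonassociative algebras without a
finite basis of identities, starting with the examples of Polin, Mal'tsev--Parfenov
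and L'vov~\cite{P,MP,Lv}. For the role of triangular matrices, see Isaev and
Kislitsin~\cite{IK}. The next two propositions are variants of facts from that theory.
We prove them in the form we need, which keeps track of $\alpha$.

\subsection{Proposition}\label{P:shift}
{\em For each $n\geq0$ there is a triple $\bfs_n$ in which $h_m$ holds if and only if
$m\neq n$.}

\begin{proof}
Let $A$ have a basis $a,b$, with dual basis $\alpha,\alpha'$. Put
$p_1=p_{n+4}=\alpha$ and $p_i=\alpha'$ for $1<i<n+4$. Let $W$ have a basis
$w_0,\ldots,w_{n+4}$, and define
\[\rho(x)w_{i-1}=p_i(x)\,w_i\ \ (1\leq i\leq n+4),\qquad \rho(x)w_{n+4}=0\,.\]
For $1\leq i\leq n+3$ we have
\[[\rho(x),\rho(y)]\,w_{i-1}=\bigl(p_{i+1}(x)p_i(y)-p_{i+1}(y)p_i(x)\bigr)\,w_{i+1}\,.\]
Hence a commutator kills every basis vector other than $w_0$ and $w_{n+2}$, and it
sends these to multiples of $w_2$ and $w_{n+4}$. The vector $w_{n+4}$ is killed by all
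the operators $\rho(x)$, and a product of $m$ of them moves $w_2$ forward by $m$
places, or kills it. So $h_m$ holds unless $m=n$. Finally,
\[[\rho(a),\rho(b)]\,\rho(b)^n\,[\rho(b),\rho(a)]\,w_0=w_{n+4}\,,\]
so $h_n$ does not hold.
\end{proof}

\subsection{Proposition}\label{P:triangular}
{\em For each $N\geq2$ there is a triple $\bfu_N$ with the following properties. Every
weak polynomial of degree at most $N+1$ which holds in $\bfu$ holds in $\bfu_N$, but
$h_{N-2}$ does not hold in $\bfu_N$.}

\begin{proof}
Let $A$ have a basis $a_0,a_1,\ldots,a_N$, with dual basis
$\alpha,\alpha_1,\ldots,\alpha_N$. For a subset $S$ of $\{1,\ldots,N\}$, put
$\alpha_S:=\sum_{i\in S}\alpha_i$. Let $W$ have a basis consisting of two vectors $u$
and $v$, together with one vector $v_S$ for each subset $S$. Define
\begin{gather*}
\rho(x)u=\alpha(x)\sum_S v_S\,,\qquad \rho(x)v=0\,,\\
\rho(x)v_S=\alpha_S(x)\,v_S+(-1)^{|S|}\alpha(x)\,v\,.
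\end{gather*}
Let $g$ be a weak polynomial of degree at most $N+1$ which holds in $\bfu$, and let
$G\in\End(W)$ be one of its values. We show that $G=0$.

Fix $S$. The plane with basis $\bigl((-1)^{|S|}v,\,v_S\bigr)$ is stable under
$\rho(A)$. So is the span of $v$ and the $v_{S'}$ with $S'\neq S$, and the quotient of
$W$ by this span has basis $(v_S,u)$. On the plane and on the quotient, $\rho(x)$ has
the matrices
\[\begin{pmatrix}0&\alpha(x)\\0&\alpha_S(x)\end{pmatrix}
\text{ \ and \ }
\begin{pmatrix}\alpha_S(x)&\alpha(x)\\0&0\end{pmatrix},\]
respectively. Both are upper triangular with upper right entry $\alpha(x)$. Since $g$
holds in $\bfu$, the operator $G$ vanishes on the plane and on the quotient. As $S$ is
arbitrary, $G$ kills $v$ and all the $v_S$, and $Gu$ is a multiple of $v$.

It remains to compute the coefficient of $v$ in $\rho(x_k)\cdots\rho(x_1)u$ for
$k\leq N+1$. It is zero if $k<2$. Otherwise it equals
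\[\alpha(x_k)\,\alpha(x_1)\sum_S(-1)^{|S|}\prod_{1<j<k}\alpha_S(x_j)\,.\]
On expanding the product, this becomes a linear combination of sums
$\sum_{S\supseteq I}(-1)^{|S|}$ with $|I|\leq k-2<N$. Each of these sums is zero. Thus
$Gu=0$, and $G=0$.

For the second assertion, note that $\rho(a_1)u=0$, so that
\[[\rho(a_1),\rho(a_0)]\,u=\sum_{S\ni1}v_S\,.\]
The operator $\rho(a_{N-1})\cdots\rho(a_2)$ sends this vector to
$v_{\{1,\ldots,N-1\}}+v_{\{1,\ldots,N\}}$, and $[\rho(a_0),\rho(a_N)]$ sends the latter
to $(-1)^Nv\neq0$.
\end{proof}

\subsection{Realizations}\label{S:realization}
Let $\mathcal V$ be a variety of algebras. A \emph{realization} in $\mathcal V$
consists of an algebra $E(\bft)$ in $\mathcal V$ for each triple $\bft$, together with
polynomials $f_0,f_1,\ldots$, subject to two conditions.
\begin{enumerate}
\item[(R1)] For each polynomial $f$ there is a finite set $\Sigma_f$ of weak
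polynomials such that, for every $\bft$, $f$ holds in $E(\bft)$ if and only if all the
elements of $\Sigma_f$ hold in $\bft$.
\item[(R2)] For every $\bft$ and $n$, $f_n$ holds in $E(\bft)$ if and only if $h_n$
holds in $\bft$.
\end{enumerate}

\subsection{Proposition}\label{P:transfer}
{\em Suppose that $\mathcal V$ admits a realization. Then the identities of $E(\bfu)$
have no finite basis. Moreover, no $f_n$ is a consequence in $\mathcal V$ of the
others, and distinct subsets of $\{f_0,f_1,\ldots\}$ define distinct subvarieties of
$\mathcal V$.}

\begin{proof}
Let $F$ be a finite set of polynomials which hold in $E(\bfu)$. By (R1), the elements
of the finite set $\bigcup_{f\in F}\Sigma_f$ hold in $\bfu$. Choose $N\geq 2$ such that
they all have degree at most $N+1$. By Proposition~\ref{P:triangular} they hold in
$\bfu_N$, so $F$ holds in $E(\bfu_N)$. By (R2), the polynomial $f_{N-2}$ holds in
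$E(\bfu)$ but not in $E(\bfu_N)$. Hence it is not a consequence of $F$.

By Proposition~\ref{P:shift} and (R2), the polynomial $f_m$ holds in $E(\bfs_n)$
exactly when $m\neq n$. The remaining assertions follow.
\end{proof}

Condition (R1) will be checked by means of the following observation.

\subsection{Lemma}\label{L:R1}
{\em Fix $q\geq1$ and let $E(\bft)=A\oplus M$, where $M=W^q$. Suppose that its
operations are of the following two kinds.
\begin{enumerate}
\item[(i)] Bilinear operations which vanish on $A\times A$ and on $M\times M$, and for
which the left and right multiplications by $x\in A$ map $M$ to itself by $q\times q$
matrices with entries of the form $c\,\alpha(x)\,\id+c'\rho(x)$.
\item[(ii)] Linear operations which vanish on $A$ and map $M$ to itself by $q\times q$
matrices of scalars.
\end{enumerate}
If all the scalars involved are independent of $x$ and $\bft$, then {\em (R1)} holds.}

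\begin{proof}
Evaluate $f(z_1,\ldots,z_k)$ at $z_i=x_i+m_i$, with $x_i\in A$ and $m_i\in M$. The
product of $x+m$ and $x'+m'$ is the product of $x$ and $m'$ plus that of $m$ and $x'$.
By induction on the length of the expressions, it follows that
\[f(z_1,\ldots,z_k)=\sum_i c_ix_i+\sum_i\Phi_i(m_i)\,.\]
Here $c_i$ is the coefficient in $f$ of the expression $z_i$, and $\Phi_i$ is the value
at $x_1,\ldots,x_k$ of a matrix of weak polynomials which depends on $f$ and $i$ only.
If some $c_i$ is nonzero, then $f$ holds in no $E(\bft)$, and we take
$\Sigma_f=\{1\}$. Otherwise we take for $\Sigma_f$ the set of entries of these
matrices.
\end{proof}

\section{The finite basis problem for dendriform algebras}\label{S:specht}

\subsection{From triples to dendriform algebras}\label{S:Dt}
A triple $\bft=(A,\alpha,\rho)$ determines a square. Take for $L$ and $R$ two copies of
$W$ and, identifying the three copies, put
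\[x\cdot w=\rho(x)w,\qquad w\cdot y=\alpha(y)w,\qquad l\cdot y=\alpha(y)l,\qquad
x\cdot r=\rho(x)r\,.\]
Both sides of~\eqref{E:square} are equal to $\alpha(y)\rho(x)w$. We denote the
dendriform algebra given by Proposition~\ref{P:square} by $D(\bft)$. Its dimension is
$\dim A+3\dim W$.

Introduce variables $z$, $z'$, $x_i$, $y_i$ and the operators
\[T_i(m):=(x_i\prec m)\succ y_i\,.\]
For $n\geq 0$, consider the multilinear polynomial
\begin{equation}\label{E:fn}
f_n:=[T_{n+4},T_{n+3}]\,T_{n+2}\cdots T_3\,[T_2,T_1]\,(z\succ z')\,.
\end{equation}

\subsection{Theorem}\label{T:dendri}
{\em The identities of the $9$-dimensional dendriform algebra $D(\bfu)$ have no finite
basis. The identities $f_n=0$ are independent in the variety of dendriform algebras
with $x\star y\star z=0$, and their subsets define a continuum of subvarieties. In
particular, dendriform algebras do not have the Specht property over any field.}

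\begin{proof}
By Propositions~\ref{P:square} and~\ref{P:transfer}, it suffices to show that the
algebras $D(\bft)$ and the polynomials $f_n$ form a realization. Condition (R1) follows
from Lemma~\ref{L:R1}, with $q=3$.

We check (R2). Since $f_n$ is multilinear, we may assume that each $x_i$ and $y_i$ lies
in $A$ or in $M$. By~\eqref{E:table}, the element $z\succ z'$ always lies in
$W\oplus R$. Each $T_i$ preserves $M$, and it kills $M$ if $x_i$ or $y_i$ lies in $M$;
in that case the value of $f_n$ is zero. If $x_i,y_i\in A$, then
\[T_i(w)=(x_i\cdot w)\cdot y_i \text{ \ and \ } T_i(r)=-(x_i\cdot r)\cdot y_i\,.\]
So $T_i$ preserves $W$ and $R$, and it acts on them as $\alpha(y_i)\rho(x_i)$ and
$-\alpha(y_i)\rho(x_i)$, respectively. The operator applied to $z\succ z'$
in~\eqref{E:fn} therefore acts on each of $W$ and $R$ as
\[\pm\,\alpha(y_1)\cdots\alpha(y_{n+4})\,h_n\bigl(\rho(x_1),\ldots,\rho(x_{n+4})\bigr)\,.\]
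Thus $f_n$ holds in $D(\bft)$ if $h_n$ holds in $\bft$. For the converse, choose
$y\in A$ with $\alpha(y)=1$ and set $z'$ and all the $y_i$ equal to $y$. As $z$ runs
through $L$, the element $z\succ z'$ runs through $W$. So if $f_n$ holds, then so
does $h_n$.
\end{proof}

\subsection{Corollary}
{\em Over any field, there are a dendriform trialgebra and a quadri-algebra, both of
dimension $9$, whose identities have no finite basis.}

\begin{proof}
A dendriform algebra is a dendriform trialgebra~\cite{LR} whose third operation is
zero. It is also a quadri-algebra~\cite{AL} in which $\nwarrow$ is $\prec$, $\se$ is
$\succ$, and the other two operations are zero. Adding zero operations to $D(\bft)$
affects neither the hypotheses of Lemma~\ref{L:R1} nor condition (R2).
\end{proof}

\subsection{Remark}
The identity $x\star y\star z=0$ in Theorem~\ref{T:dendri} cannot be replaced by
$x\star y=0$. In the latter case $x\succ y=-x\prec y$, and the first and third
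axioms~\eqref{E:dendri} show that all products of three elements vanish.

\section{Baxter operators}\label{S:baxter}

\subsection{Rota--Baxter algebras}
Let $\lambda\in\field$. A \emph{Rota--Baxter algebra of weight $\lambda$} is an
associative algebra equipped with a linear operator $\beta$, called a \emph{Baxter
operator}, which satisfies
\begin{equation}\label{E:baxter}
\beta(X)\beta(Y)=\beta\bigl(\beta(X)Y+X\beta(Y)+\lambda XY\bigr)\,.
\end{equation}
Its identities may involve both the product and $\beta$. Baxter operators give rise to
dendriform structures, as first observed in weight zero by Aguiar~\cite{A}. To go in
the other direction we use a form of the doubling construction of Gubarev and
Kolesnikov~\cite{GK}.

\subsection{The double of a dendriform algebra}
Let $D$ be a dendriform algebra. On $\widehat D:=D\oplus D$ define
\[(x,u)(y,v):=(x\star y,\ x\succ v+u\prec y) \text{ \ and \ }
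\beta(x,u):=(u-\lambda x,\,0)\,.\]
Axioms~\eqref{E:dendri} say that $\succ$ and $\prec$ make $D$ a bimodule over
$(D,\star)$, so the product is associative. For $X=(x,u)$ and $Y=(y,v)$ one finds
\[\beta(X)Y+X\beta(Y)+\lambda XY=(u\star y+x\star v-\lambda\,x\star y,\ u\star v)\,.\]
The image of this element under $\beta$ is
$\bigl((u-\lambda x)\star(v-\lambda y),0\bigr)=\beta(X)\beta(Y)$. Hence $\widehat D$ is a
Rota--Baxter algebra of weight $\lambda$.

\subsection{Theorem}\label{T:baxter}
{\em For every $\lambda\in\field$, the identities of the $20$-dimensional algebra
$\widehat{D}$, where $D=D(\bfu)\oplus\field$ and $\field$ has zero products, have no
finite basis. The same holds already for its $18$-dimensional subalgebra
$\widehat{D(\bfu)}$. There is a continuum of varieties of Rota--Baxter algebras of
weight $\lambda$.}

\begin{proof}
We show that the algebras $\widehat{D(\bft)}$ are part of a realization. Let $f$ be a
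polynomial in the product and $\beta$. The two components of
$f\bigl((x_1,u_1),\ldots,(x_k,u_k)\bigr)$ are given by dendriform polynomials $f'$ and
$f''$ in the $x_i$ and $u_i$, which do not depend on $D$. So $f$ holds in $\widehat D$
if and only if $f'$ and $f''$ hold in $D$. Condition (R1) follows, with
$\Sigma_f=\Sigma_{f'}\cup\Sigma_{f''}$.

For (R2), consider the operation
\[X\triangleright Y:=\beta\bigl((\beta(X)+\lambda X)\,Y\bigr)\,.\]
If $X=(x,u)$ and $Y=(y,v)$, then $\beta(X)+\lambda X=(u,\lambda u)$, and therefore
\[X\triangleright Y=\beta\bigl(u\star y,\ u\succ v+\lambda\,u\prec y\bigr)
=\bigl(u\succ(v-\lambda y),\,0\bigr)\,.\]
The second component of $X\,(m,0)$ is $u\prec m$. It follows that
\[\bigl(X\,(m,0)\bigr)\triangleright Y=\bigl((u\prec m)\succ(v-\lambda y),\,0\bigr)\,.\]
Define $\hat f_n$ by replacing in~\eqref{E:fn} the element $z\succ z'$ by
$Z\triangleright Z'$, and the operator $T_i$ by $U\mapsto(X_iU)\triangleright Y_i$. By the
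last two formulas, a value of $\hat f_n$ has second component zero, and its first
component is a value of $f_n$. The arguments of $f_n$ are obtained from those of
$\hat f_n$ by one of the maps $(x,u)\mapsto u$ and $(y,v)\mapsto v-\lambda y$. Both maps
are onto $D$. Hence $\hat f_n$ holds in $\widehat D$ if and only if $f_n$ holds in $D$,
and (R2) follows from the proof of Theorem~\ref{T:dendri}.

Proposition~\ref{P:transfer} now gives the assertions on $\widehat{D(\bfu)}$ and on the
number of varieties. Finally, $D(\bfu)$ contains a line with zero products, so
$D(\bfu)\oplus\field$ has the same identities as $D(\bfu)$. By the first paragraph,
their doubles have the same identities too.
\end{proof}

\subsection{Remark}
As an associative algebra, $\widehat{D(\bft)}$ is nilpotent: a product of four elements
$(x_i,u_i)$ is zero. Since $x\star y\star z=0$, the only terms to be examined are
\[x_1\succ\bigl(u_2\prec(x_3\star x_4)\bigr) \text{ \ and \ }
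\bigl((x_1\star x_2)\succ u_3\bigr)\prec x_4\,.\]
The elements in large parentheses lie in $W$, and $D\succ W=W\prec D=0$. The failure of
the finite basis property is thus due entirely to the operator.

\section{The commutative case}\label{S:comm}

\subsection{Commutative quadri-algebras}
Splitting a commutative product in two leads to Zinbiel algebras. In characteristic
zero, Naurazbekova and Umirbaev proved that every proper variety of Zinbiel algebras is
nilpotent, and deduced the Specht property~\cite{NU}. Splitting once more leads to the
\emph{commutative quadri-algebras} of Aguiar and Loday~\cite[Section 1.7]{AL}. These
have two operations $\se$ and $\sw$. With the notation
\[x\succ y:=x\se y+y\sw x,\qquad x\vee y:=x\se y+x\sw y\]
and $x\star y:=x\vee y+y\vee x$, the axioms are
\begin{equation}\label{E:comm}
\begin{gathered}
x\se(y\se z)=(x\star y)\se z\,,\\
x\se(y\sw z)=(x\succ y)\sw z=y\sw(x\vee z)\,.
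\end{gathered}
\end{equation}
Examples arise from commutative algebras with two commuting Baxter operators of weight
zero~\cite[Corollary 2.6]{AL}. We treat both kinds of structure.

\subsection{Theorem}\label{T:comm}
{\em Over any field, there is a commutative quadri-algebra of dimension $7$ whose
identities have no finite basis. There is also a commutative associative algebra of
dimension $11$, with two commuting Baxter operators of weight zero, whose identities
have no finite basis. Each of the two classes contains a continuum of varieties.}

\begin{proof}
By Proposition~\ref{P:transfer}, it is enough to give a realization in each class.

For the first, let $Q(\bft):=A\oplus M$, where $M=W\oplus L$ and $L$ is a copy of $W$.
For $x\in A$, $w\in W$, $l\in L$ and $m\in M$, put
\begin{gather*}
x\sw w=\rho(x)w\in L\,,\qquad l\sw x=\alpha(x)l\in W\,,\\
m\se x=-\,x\sw m-m\sw x\,,
\end{gather*}
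and let all other products between summands be zero. Then
\[x\succ m=m\sw x=-\,m\succ x \text{ \ and \ } x\vee m=x\sw m=-\,m\vee x\,.\]
Hence $\star$ is zero, $\succ$ takes values in $W$, and $\vee$ takes values in $L$. Since
\[Q(\bft)\se M=0,\qquad W\sw Q(\bft)=0 \text{ \ and \ } Q(\bft)\sw L=0\,,\]
all five expressions in~\eqref{E:comm} vanish. So $Q(\bft)$ is a commutative
quadri-algebra, and (R1) holds by Lemma~\ref{L:R1}. Define $f_n$ by~\eqref{E:fn}, with
$T_i(m)=(x_i\sw m)\sw y_i$ and with $z\sw z'$ in place of $z\succ z'$. The values of
$z\sw z'$ lie in $M$ and include all of $W$. If $x_i$ or $y_i$ lies in $M$, then $T_i$
kills $M$. If both lie in $A$, then $T_i$ kills $L$ and acts on $W$ as
$\alpha(y_i)\rho(x_i)$. This gives (R2), as in the proof of Theorem~\ref{T:dendri}. The
dimension of $Q(\bfu)$ is $3+2\cdot2=7$.

For the second, let $C(\bft):=A\oplus M$, where $M$ is the sum of four copies
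$W_0,\ldots,W_3$ of $W$. Multiplication by $x\in A$, on either side, maps $W_0$ to $W_1$
by $\rho(x)$ and maps $W_2$ to $W_3$ by $\alpha(x)\,\id$. All other products between
summands are zero. This product is commutative, and it is associative because products
of three elements vanish. Let $\beta:W_1\to W_2$ and $\gamma:W_3\to W_0$ be the identity
maps, extended by zero on the other summands. Then $\beta\gamma=\gamma\beta=0$. A
product $X\beta(Y)$ lies in $W_3$ and is killed by $\beta$, while $\beta(X)\beta(Y)=0$.
So $\beta$ satisfies~\eqref{E:baxter} with $\lambda=0$. The same argument applies to
$\gamma$, with $W_1$ in place of $W_3$.

Again (R1) holds by Lemma~\ref{L:R1}. Define $f_n$ by~\eqref{E:fn}, with
$T_i(m)=\gamma\bigl(y_i\,\beta(x_im)\bigr)$ and with $\gamma(z)$ in place of $z\succ z'$.
The values of $\gamma(z)$ form $W_0$. On $W_0$, the operator $T_i$ is zero if $x_i$ or
$y_i$ lies in $M$, and it is $\alpha(y_i)\rho(x_i)$ if both lie in $A$. This gives (R2).
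The dimension of $C(\bfu)$ is $3+4\cdot2=11$.
\end{proof}

\subsection{Question}
Assume that $\field$ has characteristic zero. Given a variety $\mathcal V$ of associative
algebras, consider the dendriform algebras $D$ for which $(D,\star)$ lies in
$\mathcal V$. If $\mathcal V$ has no nonzero multilinear identity of degree at most $2$,
it contains every algebra with $xyz=0$, and by Theorem~\ref{T:dendri} these dendriform
algebras do not have the Specht property. Otherwise $\mathcal V$ satisfies $xy=yx$ or
$xy=-yx$, and our construction does not apply. This leaves the following question open.

\smallskip
{\em Do the dendriform algebras with $x\star y=y\star x$, and those with
$x\star y=-\,y\star x$, have the Specht property?}

\begin{thebibliography}{99}

\bibitem{A} M. Aguiar, \emph{Pre-Poisson algebras}, Lett. Math. Phys. \textbf{54} (2000),
263--277.

\bibitem{AL} M. Aguiar and J.-L. Loday, \emph{Quadri-algebras}, J. Pure Appl. Algebra
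\textbf{191} (2004), 205--221.

\bibitem{AK} E. Aljadeff and A. Kanel-Belov, \emph{Representability and Specht problem for
$G$-graded algebras}, Adv. Math. \textbf{225} (2010), 2391--2428.

\bibitem{DIU} V. Dotsenko, N. Ismailov and U. Umirbaev, \emph{Polynomial identities in
Novikov algebras}, arXiv:2209.13662.

\bibitem{D} V. Drensky, \emph{Finite basis problem for varieties of algebraic systems},
arXiv:2602.18805.

\bibitem{DT} A. S. Dzhumadil'daev and K. M. Tulenbaev, \emph{Nilpotency of Zinbiel
algebras}, J. Dyn. Control Syst. \textbf{11} (2005), 195--213.

\bibitem{GK} V. Gubarev and P. Kolesnikov, \emph{Embedding of dendriform algebras into
Rota--Baxter algebras}, Cent. Eur. J. Math. \textbf{11} (2013), 226--245.

\bibitem{IK} I. M. Isaev and A. V. Kislitsin, \emph{Identities in vector spaces and examples
of finite-dimensional linear algebras having no finite basis of identities}, Algebra and
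Logic \textbf{52} (2013).

\bibitem{K} A. R. Kemer, \emph{Finite basis property of identities of associative algebras},
Algebra and Logic \textbf{26} (1987), 362--397.

\bibitem{L} J.-L. Loday, \emph{Dialgebras}, in: Dialgebras and related operads, Lecture Notes
in Math. \textbf{1763}, Springer, 2001, 7--66.

\bibitem{LR} J.-L. Loday and M. Ronco, \emph{Trialgebras and families of polytopes}, Contemp.
Math. \textbf{346} (2004), 369--398.

\bibitem{Lv} I. V. L'vov, \emph{Finite-dimensional algebras with infinite bases of
identities}, Siberian Math. J. \textbf{19} (1978).

\bibitem{MP} Yu. N. Mal'tsev and V. A. Parfenov, \emph{A nonassociative algebra having no
finite basis for its laws}, Siberian Math. J. \textbf{18} (1977).

\bibitem{NU} A. Naurazbekova and U. Umirbaev, \emph{Identities of dual Leibniz algebras},
TWMS J. Pure Appl. Math. \textbf{1} (2010), 86--91.

\bibitem{P} S. V. Polin, \emph{Identities of finite algebras}, Siberian Math. J. \textbf{17}
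(1976).

\end{thebibliography}

\end{document}
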